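\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\def\cc{\mathbb{C}}
\def\pp{\mathbb{P}}
\def\qq{\mathbb{Q}}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\oo{\mathcal{O}}
\def\xx{\mathcal{X}}
\def\jj{\mathcal{J}}
\def\fp{\mathfrak{p}}
\def\ii{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Special values of canonical Green's functions]{Special values of canonical Green's functions: branched covers and complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jong expressed the values of the canonical Green's function at the Weierstrass points of a hyperelliptic Riemann surface in terms of the branch points and the Kawazumi-Zhang invariant $\varphi$. We extend his energy formula to all branched covers of the sphere, and his formula for the individual values to all totally ramified cyclic covers. We then evaluate $\varphi$ for every hyperelliptic curve with complex multiplication: it is a linear form in logarithms of algebraic numbers, with an explicit prime factorization. It follows that the energy of such a curve is transcendental. For the curves $v^2=z^n-1$ we obtain closed formulas in every genus.
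\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemann surface of genus $h\geq 2$. Fix a basis $\omega_1,\ldots,\omega_h$ of holomorphic differentials, orthonormal for $\ii\int_M\alpha\wedge\bar\beta$, and put
\[ \mu=\frac{\ii}{h}\sum_m\omega_m\wedge\bar\omega_m\,,\qquad \kappa^+=\ii\sum_m\omega_m(x)\wedge\bar\omega_m(y)\,,\qquad \kappa=\kappa^++\kappa^-\,, \]
where $\kappa^-$ is the conjugate of $\kappa^+$. Let $g$ be the canonical Green's function of $M$ (see Section \ref{green}). For a complex $2$-form $\alpha$ on $M$ we write
\[ \|\alpha\|^2=-\int_{M\times M}g(x,y)\,\alpha(x)\,\bar\alpha(y)=\sum_{\ell>0}\frac{1}{\lambda_\ell}\Big|\int_M\phi_\ell\,\alpha\Big|^2\,, \]
with $\phi_\ell$ and $\lambda_\ell$ the orthonormal real eigenfunctions and the eigenvalues of the Laplacian of $\mu$. This vanishes only for multiples of $\mu$. The invariant of N.~Kawazumi \cite{kaw} and S.~Zhang \cite{zh} is the positive number
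\[ \varphi(M)=2\sum_{l,m}\|\omega_l\wedge\bar\omega_m\|^2=\int_{M\times M}g\,\kappa^2\,. \]

Suppose that $M$ is hyperelliptic, with Weierstrass points $w_i$, and let $\psi(M)=\frac{1}{2h+2}\sum_{i\neq j}g(w_i,w_j)$ be their energy. R.~de Jong \cite{dj} proved that
\begin{equation}\label{dejong}
g(w_i,w_j)=\frac{\log|\delta_{ij}|}{4h(2h+1)}+\frac{\psi(M)}{2h+1}\,,\qquad \psi(M)=\frac{\varphi(M)}{2h}+\log 2\,,
\end{equation}
where $\delta_{ij}$ is a normalized discriminant of the branch points. Since then R.~Wilms has expressed $g$, on any $M$, through $\varphi$ and integrals of theta functions \cite{w1}, and has given lower bounds for $\varphi$ \cite{w2}. We improve (\ref{dejong}) in two ways. We remove the hyperelliptic hypothesis, and at points with complex multiplication we evaluate the term $\varphi(M)$ that (\ref{dejong}) leaves undetermined.

Let $f\colon M\to\cc\pp^1$ be any holomorphic map of degree $d\geq2$, with ramification indices $e_q$. For $p\in M$ define the energy
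\[ \psi(f,p)=\frac{1}{d-1}\Big(\sum_{q\neq p}(e_q-1)\,g(p,q)-\sum_{q\neq p,\ f(q)=f(p)}e_q\,g(p,q)\Big)\,. \]
Put $g_f(x,y)=\sum_{f(q)=f(y)}e_q\,g(x,q)$, let $C\subset M\times M$ be the closure of the set of pairs $x\neq y$ with $f(x)=f(y)$, and set
\[ \varphi(M,f)=\frac1d\int_{M\times M}g_f\,\kappa^2-\frac1d\int_C g\cdot\Big(\kappa+\frac{2h}{d-1}\,\mu(x)\Big)\,. \]

\begin{thmA}
For every $M$, $f$ and $p$ we have
\[ \psi(f,p)=\frac{\varphi(M,f)}{2h}+\frac{1}{d-1}\Big(\log e_p+\int_M g_f(p,y)\,\mu(y)\Big)\,. \]
The last integral vanishes if $f$ is a Galois cover.
\end{thmA}

For $d=2$ the form integrated over $C$ is zero and $\varphi(M,f)=\varphi(M)$, so we recover the energy formula in (\ref{dejong}). For every Galois cover the integral over $C$ can be eliminated, see Proposition \ref{galois}. The outcome is simplest when $f$ is cyclic of degree $N$ and totally ramified over each of its branch points $\alpha_1,\ldots,\alpha_n\in\cc$. This includes all cyclic covers of prime degree. Let $w_i$ be the point over $\alpha_i$, and put $\psi=\frac1n\sum_{i\neq j}g(w_i,w_j)$ and
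\[ \delta_{ij}=\frac{(\alpha_i-\alpha_j)^{(n-1)(n-2)}\prod_{r\neq s}(\alpha_r-\alpha_s)}{\prod_{r\neq i}(\alpha_i-\alpha_r)^{n-1}\prod_{r\neq j}(\alpha_j-\alpha_r)^{n-1}}\,. \]
Choose each $\omega_m$ to be an eigenvector of the Galois group, with character $\chi_m$, and put $\mu_\chi=\ii\sum_{\chi_m=\chi}\omega_m\wedge\bar\omega_m$.

\begin{thmB}
For a totally ramified cyclic cover of degree $N$ we have
\[ g(w_i,w_j)=\frac{\log|\delta_{ij}|}{N(n-1)(n-2)}+\frac{\psi}{n-1}\,,\qquad \psi=\frac{\varphi(M,f)}{2h}+\frac{\log N}{N-1}\,, \]
and
\[ \varphi(M,f)=2\sum_{\chi_l=\chi_m}\|\omega_l\wedge\bar\omega_m\|^2+\sum_\chi\|\mu_\chi+\mu_{\bar\chi}\|^2>0\,. \]
\end{thmB}

The case $N=2$ is (\ref{dejong}). We turn to the evaluation of $\varphi$. Let $X$ be a curve of genus $h\geq2$ over a number field $k$, whose jacobian $J$ has complex multiplication, and let $p\in X(k)$. The center $E$ of $\End(J_{\bar k})\otimes\qq$ is a product of CM fields. We enlarge $k$ so that it splits $E$, all endomorphisms are defined over $k$, and $J$ extends to an abelian scheme $\jj$ over $\oo_k$ \cite{st}. We also arrange that the minimal regular model $\xx$ of $X$ is semistable, with all nodes and components of its fibers defined over the residue fields.

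The homomorphisms $\chi\colon E\to k$ that occur in $H^0(X,\Omega^1)$ form a CM type $T$. Let $e\in E\otimes k$ be the element with $\chi(e)=1$ for $\chi\in T$ and $\chi(e)=-1$ otherwise. Let $F\subset k$ be the maximal totally real subfield of the reflex field of $T$. For $\Phi=\sum\gamma_i\otimes u_i$ in $F\otimes_\zz k^\times$, an embedding $\tau\colon k\to\cc$ and a prime $\fp$ of $k$, put
\[ \log_\tau\Phi=\sum\tau(\gamma_i)\log|\tau(u_i)|\,,\qquad \ord_\fp\Phi=\sum\gamma_i\ord_\fp(u_i)\,. \]
Each fiber $\xx_\fp$ is a tree of smooth curves. A node $\nu$ cuts it into two parts; let $Y_\nu$ be the part that does not meet the section $p$. Let $h_\nu$ be its arithmetic genus and $\pi_\nu\in\End(\jj_\fp)$ the projector onto its jacobian. We write $\tr$ for the rational-valued trace of an endomorphism on a Tate module, extended $k$-linearly.

\begin{thmC}
Assume that $X$ is hyperelliptic and $p$ is a Weierstrass point, or more generally that the modified diagonal cycle $\Delta_p$ of \cite{grs} is torsion in the Chow group of $X^3$. Then there is a $\Phi\in F\otimes_\zz k^\times$ such that
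\[ \varphi(X_\tau)=\log_\tau\Phi\,,\qquad \ord_\fp\Phi=\sum_{\nu\in\xx_\fp}\frac{2h_\nu(2h_\nu+1)-(2h+1)\tr(\pi_\nu e\,\pi_\nu e)}{2h} \]
for all $\tau$ and $\fp$. If $q\neq q'$ are points of $X(k)$ with $q-p$ and $q'-p$ torsion, there is also a $\Phi'\in F\otimes_\zz k^\times$ with $g_{X_\tau}(q,q')=\log_\tau\Phi'$ for all $\tau$.
\end{thmC}

By Baker's theorem \cite{ba}, a nonzero linear form in logarithms of algebraic numbers with algebraic coefficients is transcendental. So for a hyperelliptic $M$ with complex multiplication, $\varphi(M)$ and $\psi(M)$ are transcendental, and each $g(w_i,w_j)$ is zero or transcendental.

Theorem C has the shape of the conjecture of B.~Gross and D.~Zagier on CM values of higher Green's functions, studied on orthogonal Shimura varieties by Y.~Li \cite{li} and by J.~Bruinier, Y.~Li and T.~Yang \cite{bly}. In genus two, B.~Pioline \cite{pi} has written $\varphi$ as a theta lift on the Siegel threefold, so that case is close to their results. Our proof works in every genus and uses no automorphic forms.

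The hypothesis on $\Delta_p$ cannot be dropped. The jacobian of the Klein quartic is the cube of an elliptic curve with complex multiplication, so $F=\qq$, and the curve has potentially good reduction everywhere \cite{el}. The conclusion of Theorem C and the product formula would give $\sum_\tau\varphi(X_\tau)=0$, which is false. We do not decide whether $\varphi$ of the Klein quartic is a linear form in logarithms in some weaker sense.

Our last result gives closed formulas in every genus.

\begin{thmD}
Let $M$ be given by $v^2=z^\epsilon(z^n-1)$, where $\epsilon=1$ and $n=2h$, or $\epsilon=0$ and $n\in\{2h+1,2h+2\}$. Put $s(\theta)=\sum_{m=1}^h\sin((m-\epsilon/2)\theta)$. Then
\[ 2h\,\varphi(M)=\frac n2\log n+c_0\log2-\frac{4h+2}{n}\sum_{j=1}^{n-1}s\Big(\frac{2\pi j}{n}\Big)^2\log\Big(2\sin\frac{\pi j}{n}\Big)\,, \]
where $c_0=n$, $0$, $2-n-2/n$ for $n=2h$, $2h+1$, $2h+2$, respectively.
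\end{thmD}

In genus two, the cases $n=4,5,6$ give
\[ \varphi=\frac34\log2\,,\qquad \varphi=\frac{\sqrt5}{2}\log\frac{1+\sqrt5}{2}\,,\qquad \varphi=\frac34\log3-\frac13\log2\,. \]
The first agrees with the value $0.519860385\ldots$ computed numerically in \cite{pi}. The second curve is the one studied by J.-B.~Bost, J.-F.~Mestre and L.~Moret-Bailly \cite{bmm}. It has potentially good reduction everywhere, so by \cite{zh}, Corollary 1.3.3, the normalized self-intersection of its relative dualizing sheaf is
\[ \frac{\omega^2}{[k:\qq]}=\frac25\,\varphi=\frac{1}{\sqrt5}\log\frac{1+\sqrt5}{2}=0.2152\ldots\,. \]

The energy formula in (\ref{dejong}) was proved in \cite{dj} by varying and degenerating the surface. We work on a single surface and deduce Theorems A, B and D from a reciprocity law on $M\times M$. For Theorem C we compute triple intersections of Poincar\'e bundles on $\xx\times\xx$. For the identity endomorphism this is a version of Zhang's computation of the height of the modified diagonal \cite{zh}. The new point is that the endomorphisms which are antisymmetric under the Rosati involution give a second, independent relation between $\varphi$ and the special values of $g$.

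\section{Canonical Green's functions}\label{green}

We write $dd^c=\frac{\ii}{\pi}\partial\bar\partial$, so that $dd^c\log|z|=\delta_0$. The function $g$ is determined by $dd^c g(x,\cdot)=\delta_x-\mu$ and $\int_M g(x,y)\mu(y)=0$. We extend it linearly to divisors. By \cite{ar} it is symmetric, $g(x,y)-\log|z(x)-z(y)|$ is smooth for any local coordinate $z$, and on $M\times M$ we have
\begin{equation}\label{curv}
dd^c g=\delta_\Delta-\mu(x)-\mu(y)+\kappa\,,
\end{equation}
where $\Delta$ is the diagonal.

Put $\mu_m=\ii\,\omega_m\wedge\bar\omega_m$ and $\kappa_m^+=\ii\,\omega_m(x)\wedge\bar\omega_m(y)$, with conjugate $\kappa_m^-$. Directly from the definitions,
\begin{equation}\label{forms}
\kappa_l^\pm\kappa_m^\pm=0\,,\qquad \int g\,\kappa_l^+\kappa_m^-=\|\omega_l\wedge\bar\omega_m\|^2\,,\qquad \kappa|_\Delta=2h\,\mu\,,
\end{equation}
and the integral of $\kappa^2=2\kappa^+\kappa^-$ along the fibers of either projection is $-2h\mu$.

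\begin{lem}\label{recip}
Let $D$ be an effective divisor on $M\times M$ not containing $\Delta$, and let $G=\log\|1_D\|$ for a smooth metric on $\oo(D)$. Write $dd^cG=\delta_D-a\,\mu(x)-b\,\mu(y)+\kappa'$ with constants $a,b$. For any linear combination $\eta$ of $\kappa^+$ and $\kappa^-$ we have
\[ \int_\Delta G\,\eta+\int_{M\times M}G\,\kappa\,\eta=\int_D g\,\eta+\int_{M\times M}g\,\kappa'\eta\,. \]
\end{lem}

\begin{proof}
The $*$-product of Green currents of properly intersecting cycles is commutative modulo the images of $\partial$ and $\bar\partial$ (\cite{gs}, Section 2.2). Thus, modulo these images,
\[ G\,\delta_\Delta+g\,(\delta_D-dd^cG)\equiv g\,\delta_D+G\,(\delta_\Delta-dd^cg)\,. \]
Evaluate on the closed $(1,1)$-form $\eta$, using (\ref{curv}) and $\mu(x)\eta=\mu(y)\eta=0$.
\end{proof}

Automorphisms of $M$ preserve $\mu$, $g$ and $\kappa$. For an automorphism $\sigma$ put $g_\sigma(x,y)=g(x,\sigma y)$ and $\kappa_\sigma=(1\times\sigma)^*\kappa$, and let $\rho_\sigma=\kappa_\sigma|_\Delta$. For $\sigma\neq1$, Lemma \ref{recip} applies to $G=g_\sigma$, with $D=\{(\sigma y,y)\}$ and $\kappa'=\kappa_\sigma$. Let $W_\sigma$ be the reduced divisor of fixed points of $\sigma$, of degree $n_\sigma$, and put $u_\sigma(x)=g(x,\sigma x)$. By (\ref{curv}) we have $dd^cu_\sigma=\delta_{W_\sigma}-2\mu+\rho_\sigma$. Hence $\int_M\rho_\sigma=2-n_\sigma$ and
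\begin{equation}\label{usigma}
u_\sigma(x)=g(x,W_\sigma)+\int_M g(x,y)\rho_\sigma(y)+c_\sigma\,,\qquad c_\sigma=\int_M u_\sigma\,\mu\,.
\end{equation}

\section{Proof of Theorem A}

The pullback of the diagonal of the sphere under $f\times f$ is $\Delta+C$. The divisor $C$ cuts out $B_y=f^*f(y)-y$ on $M\times\{y\}$, and the ramification divisor $R=\sum(e_q-1)q$ on $\Delta$. Define the symmetric function
\begin{equation}\label{defG}
G(x,y)=\log|f(x)-f(y)|+g(x,f^*\infty)+g(y,f^*\infty)-g(x,y)+\mathrm{const}\,,
\end{equation}
with the constant chosen so that $\int G\,\mu(x)\mu(y)=0$. It is the logarithm of the norm of $1_C$ for a smooth metric on $\oo(C)$, and
\[ dd^cG=\delta_C-(d-1)(\mu(x)+\mu(y))-\kappa\,. \]
Restricting this equation to $M\times\{y\}$ and to $\Delta$, we find
\begin{equation}\label{restrict}
G(x,y)=g(x,B_y)+w(y)\,,\qquad G(x,x)=g(x,R)+c\,,
\end{equation}
for a continuous function $w$ with $\int_M w\,\mu=0$ and a constant $c$. By the symmetry of $G$,
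\[ w(p)=\int_M G(p,y)\mu(y)=\int_M g_f(p,y)\mu(y)\,,\qquad c=\int_M G(x,x)\mu(x)=\int_C g\,\mu(x)\,. \]
If $f$ is Galois, then $g_f$ is the sum of the $g_\sigma$ over the Galois group, and so $w=0$.

From (\ref{restrict}) we get $g(x,R)-g(x,B_x)=w(x)-c$ outside $R$. Let $x\to p$, using a coordinate $z$ at $p$ in which $f$ becomes $z^{e_p}$. The points of $B_x$ near $p$ have coordinates $\zeta z(x)$, where $\zeta$ runs over the nontrivial $e_p$-th roots of unity. For each of them, $g(x,\zeta x)-g(x,p)$ tends to $\log|1-\zeta|$. As $\prod_\zeta|1-\zeta|=e_p$, we obtain
\begin{equation}\label{limit}
(d-1)\,\psi(f,p)-\log e_p=w(p)-c\,.
\end{equation}

Now apply Lemma \ref{recip} with $D=C$, $\kappa'=-\kappa$ and $\eta=\kappa$. This gives
\[ 2hc+\int(G+g)\,\kappa^2=\int_C g\,\kappa\,. \]
Here $G+g=g_f+w(y)$, and $\int w(y)\kappa^2=-2h\int_M w\,\mu=0$. Adding $\frac{2h}{d-1}\,c=\frac{2h}{d-1}\int_Cg\,\mu(x)$ to both sides, we find $-\frac{2hd}{d-1}\,c=d\,\varphi(M,f)$. Together with (\ref{limit}) this proves Theorem A.

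For an automorphism $\sigma\neq1$, let $\zeta_{\sigma,q}$ be its eigenvalue on the tangent space at a fixed point $q$, and put
\begin{align*}
\psi_\sigma&=\sum_{q\neq q'\in W_\sigma}g(q,q')-\sum_{q\in W_\sigma}\log|1-\zeta_{\sigma,q}|\,,\\
\varphi_\sigma&=\int g\,(\kappa_{\sigma^{-1}}^2-\kappa\,\kappa_\sigma)+\|\rho_\sigma\|^2\,.
\end{align*}
Like $\varphi(M)$, the number $\varphi_\sigma$ is a sum over $\ell$ of $\lambda_\ell^{-1}$ times a quadratic expression in the integrals $\int_M\phi_\ell\,\omega_l\wedge\bar\omega_m$.

\begin{prop}\label{galois}
If $f$ is Galois, then for every $p\in M$ we have
\[ (d-1)\,\psi(f,p)-\sum_{\sigma\neq1}\frac{\psi_\sigma}{2(h-1+n_\sigma)}=\log e_p+\sum_{\sigma\neq1}\frac{\varphi_\sigma}{2(h-1+n_\sigma)}\,, \]
where $\sigma$ runs through the Galois group.
\end{prop}

\begin{proof}
Let $x$ tend to a fixed point in (\ref{usigma}), and sum over the fixed points. We find $\int_M g(W_\sigma,y)\rho_\sigma(y)=-\psi_\sigma-n_\sigma c_\sigma$. Hence, again by (\ref{usigma}),
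\[ \int_M u_\sigma\rho_\sigma=-\psi_\sigma-\|\rho_\sigma\|^2+(2-2n_\sigma)c_\sigma\,. \]
Lemma \ref{recip} for $G=g_\sigma$ and $\eta=\kappa$ reads
\[ 2hc_\sigma+\int g\,\kappa_{\sigma^{-1}}^2=\int_M u_\sigma\rho_\sigma+\int g\,\kappa\,\kappa_\sigma\,. \]
Therefore $-2(h-1+n_\sigma)c_\sigma=\psi_\sigma+\varphi_\sigma$. Substitute this in (\ref{limit}), where $w=0$ and $c=\sum_{\sigma\neq1}c_\sigma$.
\end{proof}

\section{Proof of Theorem B}

Here $2h=(N-1)(n-2)$ and $\psi(f,w_i)=\sum_{j\neq i}g(w_i,w_j)$. By Theorem A this sum is independent of $i$ and equals $\frac{\varphi(M,f)}{2h}+\frac{\log N}{N-1}$. This proves the formula for $\psi$.

For the individual values we follow the idea of \cite{dj}, Section 3. Since $w=0$, equations (\ref{defG}) and (\ref{restrict}) show that $Ng(w_i,w_j)-\log|\alpha_i-\alpha_j|$ is the sum of a term depending on $i$ and the same term for $j$. Hence there are real numbers $t_i$ with
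\[ g(w_i,w_j)-\frac{\log|\delta_{ij}|}{N(n-1)(n-2)}=t_i+t_j\qquad(i\neq j)\,. \]
The definition of $\delta_{ij}$ gives $\prod_{j\neq i}|\delta_{ij}|=1$. Summing over $j\neq i$ we get $\psi=(n-2)t_i+\sum_jt_j$. As $n\geq3$, all $t_i$ are equal to $\psi/(2n-2)$, as required.

It remains to compute $\varphi(M,f)$. We have $\kappa_\sigma^2=2\sum_{l,m}\bar\chi_l(\sigma)\chi_m(\sigma)\kappa_l^+\kappa_m^-$, so by (\ref{forms})
\[ \frac1N\int g_f\,\kappa^2=\frac1N\sum_\sigma\int g\,\kappa_\sigma^2=2\sum_{\chi_l=\chi_m}\|\omega_l\wedge\bar\omega_m\|^2\,. \]
The curve $C$ is the union of the graphs of the $\sigma\neq1$, so the integral over $C$ in the definition of $\varphi(M,f)$ is
\[ \sum_{\sigma\neq1}\int_M u_\sigma\,\rho^0_\sigma\,,\qquad \rho_\sigma^0=\rho_\sigma+(n-2)\mu\,. \]
Each $\rho^0_\sigma$ has integral zero. Moreover $\rho_\sigma=\sum_\chi\chi(\sigma)(\mu_\chi+\mu_{\bar\chi})$, where the trivial character does not contribute, and $\rho_1=2h\mu$. Hence $\sum_{\sigma\neq1}\rho^0_\sigma=0$. The divisor $W_\sigma$ is the same for all $\sigma\neq1$, so only the middle term of (\ref{usigma}) contributes to the sum. By Parseval's identity the sum is therefore
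\[ -\sum_{\sigma}\|\rho_\sigma\|^2=-N\sum_\chi\|\mu_\chi+\mu_{\bar\chi}\|^2\,. \]
This gives the stated expression. It is positive because $\omega_1\wedge\bar\omega_1$ has a zero, and so is not a multiple of $\mu$.

\section{Proof of Theorem C}

We first recall the intersection pairing that we use. Let $V$ be the quotient of $\bigoplus_\fp\qq[\fp]\oplus\bigoplus_\tau\rr$ by the $\qq$-span of the elements
\[ \sum_\fp\ord_\fp(u)[\fp]-(\log|\tau(u)|)_\tau\,,\qquad u\in k^\times\,. \]
A hermitian line bundle on $\operatorname{Spec}\oo_k$ has a class in $V$. Let $L_1,\ldots,L_r$ be hermitian line bundles, written additively, on a projective flat $\oo_k$-scheme with smooth generic fiber, and let $Z$ be a cycle of dimension $r$. There is a pairing $(L_1\cdots L_r\,|\,Z)\in V$, see \cite{bgs}, Section 2.3. It is multilinear, symmetric in the $L_i$, and satisfies the projection formula. If $Z$ lies over $\fp$, it equals $\deg(L_1\cdots L_r|_Z)[\fp]$. If $Z$ is integral and horizontal, and $s$ is a nonzero rational section of $L_1|_Z$, then
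\begin{equation}\label{induction}
(L_1\cdots L_r\,|\,Z)=(L_2\cdots L_r\,|\dv s)-\Big(\int_{Z_\tau}\log\|s\|\,c_1(L_2)\cdots c_1(L_r)\Big)_\tau\,.
\end{equation}

The map $j\colon x\mapsto[x-p]$ extends to $\xx\to\jj$, because $\xx$ is a regular surface and the fibers of $\jj$ contain no rational curves. Let $\mathcal{P}$ be the rigidified Poincar\'e bundle on $\jj\times\jj$ with its canonical metric \cite{mb}. We choose its sign so that $(j\times j)^*\mathcal{P}$ is $\oo(\Delta-p\times X-X\times p)$ on the generic fiber. For $b\in\End(J)$ put $P_b=(j\times bj)^*\mathcal{P}$. This hermitian line bundle on $\xx^2$ is trivial along $p\times\xx$ and $\xx\times p$. Its curvature is $-\kappa_b$, where
\[ \kappa_b=\ii\sum_m\big(\omega_m(x)\wedge\overline{b^*\omega_m}(y)+b^*\omega_m(y)\wedge\bar\omega_m(x)\big)\,. \]
Let $\dagger$ be the Rosati involution. As $\mathcal{P}$ is symmetric and biadditive, we have $P_b|_\Delta=P_{b^\dagger}|_\Delta$. Thus $P_b|_\Delta$ is torsion, as a hermitian line bundle, if $b^\dagger=-b$.

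\begin{lem}\label{vanish}
Under the hypothesis of Theorem C, the class $(2h-2)p-K_X$ is torsion, and $(P_1P_aP_b\,|\,\xx^2)=0$ for all $a,b\in\End(J)$.
\end{lem}

\begin{proof}
In the hyperelliptic case the first claim is clear. The hyperelliptic involution extends to $\xx$ and changes $j$ into $-j$. Applied to the first factor of $\xx^2$, it changes the sign of all three bundles, which proves the second claim.

In general, $\Delta_p$ is the sum of the curves $(-1)^{|S|-1}\Delta_S$ over the nonempty $S\subset\{1,2,3\}$. On $\Delta_S$ the coordinates in $S$ are equal and the others are $p$. Intersecting $\Delta_p$ with $\{x_1=x_2\}$ and projecting to the third factor gives $(2h-2)p-K_X$, which is therefore torsion.

On $\xx^3\times\xx$ consider $Q_1=P_1(x_1,y)$, $Q_2=P_a(x_2,y)$ and $Q_3=P_b(x_3,y)$. For a $2$-dimensional cycle $Z$ on $\xx^3$ put $\Lambda(Z)=(Q_1Q_2Q_3\,|\,Z\times\xx)$. If $i\notin S$, then $Q_i$ is trivial on the closure of $\Delta_S\times X$. So $\Lambda$ takes the value $(P_1P_aP_b\,|\,\xx^2)$ on the closure of $\Delta_p$.

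Each $c_1(Q_i)$ has degree exactly one in $dy,d\bar y$, so their product is zero. Applying (\ref{induction}) to the trivial bundle, we see that $\Lambda$ vanishes on the divisor of a rational function on a horizontal integral threefold in $\xx^3$. It also vanishes on vertical cycles. Indeed, if $A$ is a component of $\xx_\fp$, then the $\ell$-adic class of each $Q_i$ on $\xx_\fp^3\times A$ lies in $H^1\otimes H^1(A)$, and $H^3(A)=0$. By hypothesis, a nonzero multiple of the closure of $\Delta_p$ is a sum of cycles of these two kinds.
\end{proof}

Give $\oo(p)$ the metric with $\log\|1\|=g(p,\cdot)$, and let $t=p^*\oo(p)$. We also write $t$ for its pullbacks and for its class in $V$. Put $\tilde g(x,y)=g(x,y)-g(x,p)-g(p,y)$, and let $\fp_\nu$ be the prime below the node $\nu$.

\begin{lem}\label{section}
The bundle $P_1-t$ has a rational section $s$ with $\log\|s\|=\tilde g$ and
\[ \dv s=\Delta-p\times\xx-\xx\times p+\sum_\nu Y_\nu\times Y_\nu\,. \]
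Moreover, up to torsion, $P_1|_\Delta=-2h(\oo(p)-t)+2\sum_\nu h_\nu Y_\nu$.
\end{lem}

\begin{proof}
Since the fibers are trees, we have $Y_\nu\cdot Y_\nu=-1$ and $Y_\nu\cdot Y_{\nu'}=0$ for $\nu\neq\nu'$. The $Y_\nu$ in a fiber, together with the whole fiber, generate the group of divisors supported on it. So for a section $x$ of $\xx$ over the strict henselization at $\fp$, the divisor $x-p+\sum_{Y_\nu\ni x}Y_\nu$ has degree zero on every component of $\xx_\fp$. This divisor represents $j(x)$. Consequently, on each component $A$, the map $j$ is a translate of an Abel-Jacobi map to the factor $\mathrm{Jac}(A)$ of $\jj_\fp$.

Let $D$ be the displayed divisor. It is Cartier wherever one of the two coordinates is a smooth point of its fiber. Metrize $\oo(D)$ by $\tilde g$. Then $\oo(D)+t$ has curvature $-\kappa$ and is trivial along $p\times\xx$. The generic isomorphism with $P_1$ that respects the trivializations at $(p,p)$ is therefore an isometry. Its divisor has the form $\sum n_{AA'}\,A\times A'$, where $A,A'$ are components of one fiber. On $x\times\xx$, with $x$ as above, both bundles have degree zero on every component. By Zariski's lemma $n_{AA'}$ is independent of $A'$, and by symmetry it is independent of $A$. It vanishes for the pair of components meeting $p$, so it always vanishes. This proves the first claim.

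In the second claim, the two sides agree up to torsion on the generic fiber, by Lemma \ref{vanish}. Both have curvature $-2h\mu$, degree $-2h_\nu$ on each $Y_\nu$, and are trivial along $p$. Hence they agree up to torsion.
\end{proof}

Weil's formula for the intersection of correspondences gives $\deg(P_aP_b|_{X^2})=-\tr(a^\dagger b)$. Applied to the products of components of $Y_\nu$, it gives
\[ \deg(P_aP_b|_{Y_\nu\times Y_\nu})=-\tr(\pi_\nu a^\dagger\pi_\nu b)\,. \]
We now expand $(P_1P_aP_b\,|\,\xx^2)=0$ by means of (\ref{induction}) and the section $s$. The result is
\begin{equation}\label{master}
(P_aP_b\,|\,\Delta)=\tr(a^\dagger b)\,t+\sum_\nu\tr(\pi_\nu a^\dagger\pi_\nu b)[\fp_\nu]+\Big(\int_{X_\tau^2}\tilde g\,\kappa_a\kappa_b\Big)_\tau\,.
\end{equation}
Fix a representative $\sum t_\fp[\fp]+(t_\tau)_\tau$ of $t$. We use (\ref{master}) twice.

First take $a=b=1$. We have $(\oo(p)-t)^2=-t$, so by Lemma \ref{section} the left side is $-4h^2t-4\sum_\nu h_\nu^2[\fp_\nu]$. The integral is $\varphi(X_\tau)$, since the fiber integrals of $\kappa^2$ are multiples of $\mu$. By the definition of $V$, there is a $\Phi_1\in\qq\otimes k^\times$ with
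\begin{equation}\label{first}
\begin{aligned}
2h(2h+1)\,t_\tau+\varphi(X_\tau)&=\log_\tau\Phi_1\,,\\
2h(2h+1)\,t_\fp+\sum_{\nu\in\xx_\fp}2h_\nu(2h_\nu+1)&=-\ord_\fp\Phi_1\,.
\end{aligned}
\end{equation}

Next let $(b_r)$ be a $\qq$-basis of $E^-=\{b\in E: b^\dagger=-b\}$ consisting of endomorphisms. For $a=b_r$ and $b=b_s$ the left side of (\ref{master}) is zero. So there are $u_{rs}\in\qq\otimes k^\times$ with
\begin{equation}\label{rs}
\begin{aligned}
\tr(b_r^\dagger b_s)\,t_\tau+\int_{X_\tau^2}\tilde g\,\kappa_{b_r}\kappa_{b_s}&=\log_\tau u_{rs}\,,\\
\tr(b_r^\dagger b_s)\,t_\fp+\sum_{\nu\in\xx_\fp}\tr(\pi_\nu b_r^\dagger\pi_\nu b_s)&=-\ord_\fp u_{rs}\,.
\end{aligned}
\end{equation}
The Rosati involution is complex conjugation on $E$, and $T$ contains exactly one of each pair of conjugate homomorphisms. Hence $e=\sum_r b_r\otimes\beta_r$ with $\beta_r\in k$. If $(b_r^\vee)$ is the dual basis of $E^-$ for the trace form of $E/\qq$, then $\beta_r=2\sum_{\chi\in T}\chi(b_r^\vee)$. Thus $\beta_r$ lies in the reflex field and is purely imaginary in every embedding, and $\gamma_{rs}=-\beta_r\beta_s$ lies in $F$.

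On $X_\tau$, the operator $\sum_r\tau(\beta_r)b_r^*$ is the identity on holomorphic differentials, and so it is $-1$ on their conjugates. It follows that $\sum_r\tau(\beta_r)\kappa_{b_r}=\kappa^--\kappa^+$, and by (\ref{forms})
\[ \sum_{r,s}\tau(\gamma_{rs})\,\kappa_{b_r}\kappa_{b_s}=-(\kappa^--\kappa^+)^2=\kappa^2\,. \]
We also have $\sum_{r,s}\gamma_{rs}\,b_r^\dagger\otimes b_s=e\otimes e$ and $\tr(e^2)=2h$. Put $\Phi_2=\sum_{r,s}\gamma_{rs}\otimes u_{rs}$. Multiplying the equations (\ref{rs}) by $\tau(\gamma_{rs})$ and $\gamma_{rs}$, respectively, and summing, we get
\begin{equation}\label{second}
2h\,t_\tau+\varphi(X_\tau)=\log_\tau\Phi_2\,,\qquad 2h\,t_\fp+\sum_{\nu\in\xx_\fp}\tr(\pi_\nu e\,\pi_\nu e)=-\ord_\fp\Phi_2\,.
\end{equation}
By (\ref{first}) and (\ref{second}), the element $\Phi=\frac{1}{2h}\big((2h+1)\Phi_2-\Phi_1\big)$ has the required properties. The same equations give $4h^2t_\tau=\log_\tau(\Phi_1-\Phi_2)$.

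For the last assertion we discard the finite part of $V$, and so work with vectors indexed by $\tau$, modulo $(\log_\tau u)_\tau$ for $u\in\qq\otimes k^\times$. If $j(q)$ is torsion, then $P_1$ is torsion along $q\times\xx$. For $q\neq p$, restricting the second formula of Lemma \ref{section} to $q$ gives $g(p,q)\equiv-t$. If $p,q,q'$ are distinct, restricting $s$ to $(q,q')$ gives $\tilde g(q,q')\equiv t$, and hence $g(q,q')\equiv-t$ again. As $t_\tau$ has the required form, Theorem C follows.

\section{Proof of Theorem D}

Write $\varphi=\varphi(M)$ and let $\iota$ be the hyperelliptic involution. Put $U(a)=\int_M\log|z-a|\,\mu$ and $I=\int_M U(z)\,\mu$. Then $g(x,y)+g(x,\iota y)=H(z(x),z(y))$, where
\[ H(a,a')=\log|a-a'|-U(a)-U(a')+I\,,\qquad H(a,\infty)=I-U(a)\,. \]
Indeed, as functions of $x$ both sides have the same $dd^c$ and mean zero. Put $H_0=H(0,\infty)$.

For $\theta=2\pi j/n$ with $0<j<n$, let $\sigma(z,v)=(e^{\ii\theta}z,e^{\ii\epsilon\theta/2}v)$. Take $\omega_m$ proportional to $z^{m-1}dz/v$, and put $a_m=m-\epsilon/2$. Then $\sigma^*\omega_m=e^{\ii a_m\theta}\omega_m$. For $j=1$ these eigenvalues are distinct, so the $\omega_m$ are orthogonal. As $U$ is invariant under rotation by $\theta$, we have
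\[ u_\sigma+u_{\iota\sigma}=\log|1-e^{\ii\theta}|+u\,,\qquad u=\log|z|-2U(z)+I\,,\qquad \int_Mu\,\mu=-H_0\,. \]

Apply Lemma \ref{recip} to $g_\sigma$ and to $g_{\iota\sigma}$, with $\eta=\ii(\kappa^+-\kappa^-)$. The left sides are equal, because $\eta|_\Delta=0$ and $\kappa\eta$ is invariant under $1\times\iota$. Since $\iota^*\omega_m=-\omega_m$, subtracting the right sides gives
\[ \int_M(u_\sigma+u_{\iota\sigma})(y)\,\eta(\sigma y,y)+2\int g\,\kappa_\sigma\eta=0\,. \]
Put $A_m=\sum_l\|\omega_l\wedge\bar\omega_m\|^2$. By (\ref{forms}) we have
\[ \eta(\sigma y,y)=-2\sum_m\sin(a_m\theta)\,\mu_m\,,\qquad \int g\,\kappa_\sigma\eta=-2\sum_m\sin(a_m\theta)A_m\,. \]
Therefore
\[ \sum_m\sin(a_m\theta)\Big(2A_m+\int_Mu\,\mu_m\Big)=-s(\theta)\log|1-e^{\ii\theta}|\,. \]
The numbers $a_l\pm a_m$ are integers and $0<a_l+a_m<n$. So $\sum_j\sin(a_l\theta)\sin(a_m\theta)$ is $n/2$ for $l=m$ and zero otherwise. Multiplying by $s(\theta)$ and summing over $j$, we obtain
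\[ \varphi-hH_0=-\frac2n\sum_{j=1}^{n-1}s(2\pi j/n)^2\log\big(2\sin(\pi j/n)\big)\,. \]
It now suffices to show that
\begin{equation}\label{H0}
(2h+1)\,hH_0=\varphi+\frac n2\log n+c_0\log2\,.
\end{equation}

Theorem A for $f=z$ says that $\sum_{w\neq p}g(p,w)=\frac{\varphi}{2h}+\log2$ if $p$ is a Weierstrass point, and $\sum_wg(p,w)-g(p,\iota p)=\frac{\varphi}{2h}$ otherwise. Here $w$ runs over the Weierstrass points, and $g(p,w)=\frac12H(z(p),z(w))$. Put $U_1=U(1)$ and
\[ L=\sum_{\zeta^n=1,\ \zeta\neq1}H(1,\zeta)=\log n+(n-1)(I-2U_1)\,. \]
For even $n$ the map $z\mapsto1/z$ lifts to $M$, so that $U(0)=0$ and $H_0=I$.

Let $n=2h$. Taking $p$ over $\infty$ and over $1$ gives
\[ \varphi/h+2\log2=I+n(I-U_1)=L+2(I-U_1)\,. \]
Hence $nU_1=\log n$ and $(n+1)I=\varphi/h+\log 4n$, which is (\ref{H0}).

Let $n=2h+1$. The same two points give $n(I-U_1)=L+I-U_1$, so $2hU_1=\log n$. Let $P,P'$ be the points over $0$ and $Q$ the point over $\infty$. The map $v$ is a cyclic cover totally ramified at exactly these three points, so $g(P,P')=g(P,Q)$ by Theorem B. Taking $p=P$ now gives $\frac{\varphi}{2h}=\frac n2H(0,1)=\frac n2(H_0-U_1)$, and (\ref{H0}) follows.

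Finally let $n=2h+2$. Let $P,P'$ lie over $0$ and $Q,Q'$ over $\infty$, and put $b=g(P,P')=g(Q,Q')$. The Galois cover $v$ has ramification index $n$ at $P,P'$ and $n/2$ at $Q,Q'$, and is unramified elsewhere. Comparing Theorem A for $v$ at $P$ and at $Q$, we find
\[ (n-1)b+(n/2-1)I-\log n=(n-1)I-b-\log(n/2)\,, \]
that is, $nb=\frac n2I+\log2$. Theorem A for $z$, at $P$ and at the point over $1$, gives
\[ \frac{\varphi}{2h}=\frac n2(I-U_1)-b=\frac L2-\log2\,. \]
Thus $hU_1=\frac12\log n-(1-\frac1n)\log2$. Substituting this back yields (\ref{H0}), and the proof of Theorem D is complete.

\begin{thebibliography}{99}

\bibitem{ar} S.~Arakelov, \emph{An intersection theory for divisors on an arithmetic surface}, Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974), 1179--1192.

\bibitem{ba} A.~Baker, \emph{Transcendental number theory}, Cambridge University Press, 1975.

\bibitem{bgs} J.-B.~Bost, H.~Gillet, C.~Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. 7 (1994), 903--1027.

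\bibitem{bmm} J.-B.~Bost, J.-F.~Mestre, L.~Moret-Bailly, \emph{Sur le calcul explicite des ``classes de Chern'' des surfaces arithm\'etiques de genre $2$}, Ast\'erisque 183 (1990), 69--105.

\bibitem{bly} J.~H.~Bruinier, Y.~Li, T.~Yang, \emph{Deformations of theta integrals and a conjecture of Gross-Zagier}, arXiv:2204.10604.

\bibitem{el} N.~Elkies, \emph{The Klein quartic in number theory}, in: The eightfold way, MSRI Publ. 35, Cambridge University Press, 1999, 51--101.

\bibitem{gs} H.~Gillet, C.~Soul\'e, \emph{Arithmetic intersection theory}, Publ. Math. IH\'ES 72 (1990), 93--174.

\bibitem{grs} B.~Gross, C.~Schoen, \emph{The modified diagonal cycle on the triple product of a pointed curve}, Ann. Inst. Fourier 45 (1995), 649--679.

\bibitem{dj} R.~de Jong, \emph{Special values of canonical Green's functions}, arXiv:1207.2949.

\bibitem{kaw} N.~Kawazumi, \emph{Johnson's homomorphisms and the Arakelov-Green function}, arXiv:0801.4218.

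\bibitem{li} Y.~Li, \emph{Algebraicity of higher Green functions at a CM point}, arXiv:2106.13653.

\bibitem{mb} L.~Moret-Bailly, \emph{M\'etriques permises}, Ast\'erisque 127 (1985), 29--87.

\bibitem{pi} B.~Pioline, \emph{A Theta lift representation for the Kawazumi-Zhang and Faltings invariants of genus-two Riemann surfaces}, arXiv:1504.04182.

\bibitem{st} J.-P.~Serre, J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968), 492--517.

\bibitem{w1} R.~Wilms, \emph{New explicit formulas for Faltings' delta-invariant}, arXiv:1605.00847.

\bibitem{w2} R.~Wilms, \emph{A uniform lower bound for the Zhang-Kawazumi invariant and applications to the Bogomolov conjecture}, arXiv:2609.35736.

\bibitem{zh} S.~Zhang, \emph{Gross-Schoen cycles and dualising sheaves}, Invent. Math. 179 (2010), 1--73.

\end{thebibliography}

\end{document}
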